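\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\RP}{\mathbb{RP}^2}

\title{Asymptotic Crossing Numbers of Projective Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projective graph is a graph embedded in the projective plane. Its face-width $r$ is the least number of points in which a noncontractible closed curve meets it, and its dual width $k$ is the same minimum over curves avoiding the vertices. Gitler, Hlin\v{e}n\'y, Lea\~nos and Salazar proved that, for large $r$, its crossing number in the orientable surface of genus $g$ is at least $c_gr^2$ for some $c_g>0$. We show that the optimal asymptotic constant is $1/(4g+2)$ for every $g$. In the plane, this replaces $1/36$ by $1/2$. Moreover, every projective graph of maximum degree $o(k)$ has crossing number $(1-o(1))k^2/(4g+2)$. This gives a polynomial-time approximation scheme for the crossing number of projective graphs of bounded degree.
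\end{abstract}

\section{Introduction}

A \textit{drawing} of a graph $G$ in a surface represents vertices by distinct points and edges by curves whose interiors are simple and avoid the vertices. These interiors have finitely many common points, each of which is a transversal \textit{crossing} of exactly two edges. Let $\Sigma_g$ be the closed orientable surface of genus $g$. The \textit{crossing number} $\crn_g(G)$ is the least number of crossings in a drawing of $G$ in $\Sigma_g$, so $\crn_0$ is the usual planar crossing number. Loops and parallel edges are allowed, and $\Delta(G)$ denotes the maximum degree.

A \textit{projective graph} is a graph with a fixed embedding in the projective plane $\RP$. A closed curve or a cycle is \textit{essential} if it is not contractible. The \textit{face-width} $\rho(G)$ and the \textit{dual width} $k(G)$ of a projective graph are
\begin{align*}
\rho(G)&=\min\{|\gamma\cap G| : \gamma \text{ is an essential closed curve}\},\\
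k(G)&=\min\{|\gamma\cap G| : \gamma \text{ is an essential closed curve avoiding } V(G)\}.
\end{align*}
Clearly $\rho(G)\le k(G)$. The dual width is also the least number of edges meeting all essential cycles of $G$.

The face-width controls how far a projective graph is from having an orientable embedding of small genus. Fiedler, Huneke, Richter and Robertson \cite{FHRR} proved in 1995 that the orientable genus of $G$ equals $\lfloor\rho(G)/2\rfloor$ whenever $\rho(G)\ne2$. In 2008, Gitler, Hlin\v{e}n\'y, Lea\~nos and Salazar found the order of growth of the corresponding bound for crossing numbers.

\begin{theorem}[\cite{GHLS}]\label{old}
For every $g\ge0$ there is $c_g>0$ such that $\crn_g(G)\ge c_g\rho(G)^2$ for every projective graph $G$ of sufficiently large face-width.
\end{theorem}

In the plane their constant is $1/36$. In the other direction, cutting $\RP$ open and reconnecting the severed edges gives $\crn_0(G)\le\binom{k(G)}2$. From bounds of these two kinds they derived a constant-factor approximation algorithm for projective graphs of bounded degree. Constant-factor results for graphs embedded in orientable surfaces were obtained by Chimani, Hlin\v{e}n\'y and Salazar \cite{CHS}. For arbitrary cubic graphs, Cabello \cite{Cab} showed that the crossing number has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$. These results leave the following problem open.

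\begin{problem}\label{prob}
What is the optimal asymptotic constant in Theorem \ref{old}? Can the crossing number of a projective graph of bounded degree be approximated within a factor arbitrarily close to $1$?
\end{problem}

We answer both questions for every $g$. The main result gives the leading term of the crossing number of each individual graph whose degrees are small compared with its dual width.

\begin{theorem}\label{main1}
For every $g\ge0$ and $\eta>0$ there is $\delta>0$ such that every projective graph $G$ with $\Delta(G)\le\delta k(G)$ satisfies
\[
\Big(\frac1{4g+2}-\eta\Big)k(G)^2\le \crn_g(G)\le\frac{k(G)^2}{4g+2}.
\]
\end{theorem}

Some restriction on the degrees is necessary, since $k$ essential loops at one vertex form a planar graph of dual width $k$. The statement for face-width needs no such restriction.

\begin{theorem}\label{main2}
Fix $g\ge0$. As $r\to\infty$, the minimum of $\crn_g(G)$ over all projective graphs of face-width $r$ is
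\[
\Big(\frac1{4g+2}-o(1)\Big)r^2.
\]
\end{theorem}

\begin{corollary}\label{ptas}
Fix $g\ge0$, $\Delta$ and $\varepsilon>0$. There is a polynomial-time algorithm which, given a graph $G$ of maximum degree at most $\Delta$ that embeds in $\RP$, draws $G$ in $\Sigma_g$ with at most $(1+\varepsilon)\crn_g(G)$ crossings. For $g=0$ it runs in quadratic time.
\end{corollary}

Counting crossings through systems of closed curves is an approach of Richter and Thomassen \cite{RT}. We obtain the curves from a packing theorem of Lins \cite{Lins}, and control their touchings by a theorem of Pach, Rubin and Tardos \cite{PRT}. The difficulty is that two packed cycles may share many vertices, and a drawing can make them cross there at no cost. We overcome it by random sampling and lens removal. The argument does not determine the lower-order terms.

Section 2 collects the known results that we use. Section 3 contains the proofs of Theorems \ref{main1} and \ref{main2} and of Corollary \ref{ptas}.

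\section{Preliminaries}

All curves are piecewise linear, and homology is taken with coefficients in $\mathbb Z_2$. A closed curve in $\RP$ is essential exactly when its homology class is nonzero, and any two essential closed curves meet. An essential simple closed curve is a \textit{pseudoline}. Its complement is an open disk. In a \textit{simple arrangement} of pseudolines, any two meet in exactly one point and no three have a common point. If there are at least three pseudolines, the sides of each face lie on distinct pseudolines.

Minors of a projective graph are formed in $\RP$, by deletions and by contractions of non-loop edges. Taking a minor does not increase the face-width. Deleting one vertex, or deleting or contracting one edge, decreases it by at most one. The dual width is attained by a pseudoline crossing $k(G)$ distinct edges. See \cite{MT} for background on embeddings.

\begin{theorem}[Lins \cite{Lins}]\label{lins}
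A projective graph $G$ in which all degrees are even has $k(G)$ pairwise edge-disjoint essential cycles.
\end{theorem}

\begin{theorem}[Randby \cite{Ran}]\label{randby}
A minor-minimal projective graph of face-width $r\geq 2$ has exactly $2r^2-r$ edges.
\end{theorem}

A system of curves is \textit{generic} if it has finitely many multiple points and each is a transversal double point. Self-crossings are allowed. We use three local moves on generic systems: removing an empty monogon, removing an empty bigon by pulling its two sides apart, and moving one side of an empty triangle across the opposite crossing. For any two distinct curves, these moves do not increase the number of crossings between them and do not change its parity. The next lemma goes back to Steinitz's method of emptying an innermost lens; see \cite{GS,HS}.

\begin{lemma}\label{lens}
Consider a generic system of arcs in a closed disk, with distinct ends on its boundary. By the three moves above and isotopies fixing the boundary, it can be transformed into a system of simple arcs any two of which cross at most once.
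\end{lemma}

Simple arcs in the plane are in \textit{general position} if any two have finitely many common points and no three have a common point. A \textit{touching} is a point that is the only common point of two arcs, and at which they do not cross.

\begin{theorem}[Pach, Rubin and Tardos \cite{PRT}]\label{prt}
There are constants $a,b>0$ with the following property. If $n$ simple arcs in general position in the plane have $T>an$ touchings, then they have at least $bT(\log\log(T/n))^{1/504}$ intersection points.
\end{theorem}

Only the following consequence is needed.

\begin{corollary}\label{few}
Fix $K,\theta>0$, and let $s$ be sufficiently large. If at most $Ks$ simple arcs in general position in the plane have at most $Ks^2$ intersection points, then they have fewer than $\theta s^2$ touchings.
\end{corollary}

\begin{proof}
Otherwise $T/n\ge\theta s/K$, while the number of intersection points is at most $(K/\theta)T$. For large $s$ this contradicts Theorem \ref{prt}.
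\end{proof}

\section{Crossing numbers of projective graphs}

\subsection{Closed curves in $\Sigma_g$}

We begin with the upper bound, which holds without any assumption on the degrees.

\begin{lemma}\label{upper}
Every projective graph $G$ satisfies $\crn_g(G)\le k(G)^2/(4g+2)$.
\end{lemma}

\begin{proof}
Put $k=k(G)$ and $q=2g+1$. Cut $\RP$ along a pseudoline crossing exactly $k$ edges. This gives a disk on whose boundary the severed edges end at points $p_1,\dots,p_k,p'_1,\dots,p'_k$, in this cyclic order, where $p_i$ must be joined to $p'_i$. Divide $1,\dots,k$ into $q$ consecutive blocks of sizes $k_1,\dots,k_q\le\lceil k/q\rceil$.

View the disk as a $2q$-gon in which the unprimed and primed points of each block occupy a pair of opposite sides. Identifying opposite sides orientably produces $\Sigma_g$. Along each identified side, the two copies of a block appear in opposite orders. They can therefore be joined with $\binom{k_t}{2}$ crossings. Since $k_t-1\le k/q$, the total is at most $k^2/(2q)$.
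\end{proof}

The matching lower bound comes from systems of curves in which each pair may intersect freely in one place.

\begin{definition}\label{zoned}
A generic system of closed curves $\gamma_1,\dots,\gamma_s$ is \emph{zoned} if, for every ordered pair $i\ne j$, a subarc $A_{ij}$ of $\gamma_i$ is specified such that
\begin{enumerate}
\item[(a)] $A_{ij}$ meets $A_{ji}$;
\item[(b)] $A_{ij}$ is disjoint from $\gamma_l$ for every $l\notin\{i,j\}$.
\end{enumerate}
A crossing of $\gamma_i$ and $\gamma_j$ is \emph{inner} if it lies on both $A_{ij}$ and $A_{ji}$, and \emph{outer} otherwise.
\end{definition}

Here a subarc is the restriction of a curve to a parameter interval. It may cross itself and other parts of the same curve. Self-crossings are counted as neither inner nor outer.

\begin{proposition}\label{curves}
Fix $g\ge0$ and $\eta>0$. For sufficiently large $s$, every zoned system of $s$ closed curves in $\Sigma_g$ has at least $\big(\frac1{4g+2}-\eta\big)s^2$ outer crossings.
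\end{proposition}

\begin{proof}
Let $c_{ij}$ be the number of outer crossings of $\gamma_i$ and $\gamma_j$. We may assume that $\eta<1/2$ and $\sum_{i<j}c_{ij}\le s^2$. Call a pair $\{i,j\}$ \textit{even} or \textit{odd} according to the parity of the total number of crossings of $\gamma_i$ and $\gamma_j$. These notions always refer to the original curves.

Shorten each $A_{ij}$ so that it begins and ends at inner crossings with $\gamma_j$. It may become a single point. Put $K=6/\eta$, and let $I$ be the set of indices $i$ with $\sum_jc_{ij}\le Ks$. Then $|I|\ge(1-2/K)s$. From now on we keep only the curves indexed by $I$.

Their union is a connected graph $\Gamma$. Take a regular neighborhood of $\Gamma$ and cap its boundary components with disks. We obtain a closed orientable surface $\Sigma$ of genus at most $g$, and the map $H_1(\Gamma)\to H_1(\Sigma)$ is onto. For $B\subseteq I$, write $\Gamma_B=\bigcup_{b\in B}\gamma_b$.

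\begin{claim}\label{base}
There is a nonempty $B\subseteq I$ with $|B|\le6g+1$ such that every connected graph in $\Sigma$ containing $\Gamma_B$ has only open disks as faces.
\end{claim}

\begin{proof}
Fix $b_0\in I$ and a vertex $o$ of $\Gamma$ on $\gamma_{b_0}$. Since the curves meet pairwise, every vertex $x$ is joined to $o$ by a path $P_x$ lying in $\gamma_{b_0}$ and at most one further curve. The closed walks formed by an edge $xy$ together with $P_x$ and $P_y$ generate $H_1(\Gamma)$. Each uses at most three curves besides $\gamma_{b_0}$. At most $2g$ of these walks suffice to generate $H_1(\Sigma)$. Let $B$ consist of $b_0$ and the indices of the curves that they use.

If a face of a connected graph is not an open disk, then it has positive genus or at least two boundary components. In either case it contains a nonseparating simple closed curve of $\Sigma$. Such a curve has odd intersection number with some homology class, so it cannot avoid $\Gamma_B$.
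\end{proof}

Let $J=I\setminus B$.

\begin{claim}\label{tidy}
The curves indexed by $J$ can be modified in $\Sigma\setminus\Gamma_B$, without creating triple points, so that:
\begin{enumerate}
\item[(1)] for distinct $i,j\in J$, the curves $\gamma_i$ and $\gamma_j$ have at most $c_{ij}+1$ common points;
\item[(2)] if $\{i,j\}\subseteq J$ is even and $c_{ij}=0$, then $\gamma_i$ and $\gamma_j$ have exactly one common point and do not cross there;
\item[(3)] for $i\in J$ and $b\in B$, the arc $A_{ib}$ still satisfies (b).
\end{enumerate}
\end{claim}

\begin{proof}
Process the pairs contained in $J$ one at a time. We maintain the following invariant: every unprocessed pair in $I$ has its original common points, and its two specified subarcs satisfy (a) and (b).

To process $\{i,j\}$, let $\Gamma'$ be the union of all the current curves other than $\gamma_i$ and $\gamma_j$. It contains $\Gamma_B$, and it is connected because every curve meets $\gamma_{b_0}$. The connected set $A_{ij}\cup A_{ji}$ avoids $\Gamma'$. It thus lies in one face $\Phi$ of $\Gamma'$, which is an open disk by Claim \ref{base}.

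Call the maximal subarcs of $\gamma_i$ and $\gamma_j$ in $\Phi$ \textit{chords}. All inner crossings of $\gamma_i$ and $\gamma_j$ belong to a single pair of chords. Remove a thin boundary collar from $\Phi$ and apply Lemma \ref{lens} to the chords, with one exception. If a bigon move is about to remove the last two common points of $\gamma_i$ and $\gamma_j$, shrink that bigon to a point of tangency and stop.

If the exception occurs, then (1) and (2) hold for this pair. Otherwise any two chords cross at most once at the end, and only if they crossed before. This gives (1). The exception must occur when the pair is even and $c_{ij}=0$, since otherwise the final number of crossings would be positive, even and at most one.

It remains to check the invariant. Nothing on $\Gamma'$ has changed, so the common points of all other pairs are unchanged, as are the specified subarcs of all other curves. Consider $A_{il}$ for an unprocessed pair $\{i,l\}$ with $l\ne j$. Its ends lie on $\Gamma'$, so its part in $\Phi$ consists of whole chords. These chords avoided $\gamma_j$, and disjoint chords remain disjoint throughout the procedure. Thus $A_{il}$ still satisfies (b). The same argument applies to $A_{jl}$. Pairs with a member in $B$ are never processed, which gives (3).
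\end{proof}

For each $i\in J$, cut the modified curve $\gamma_i$ by deleting small neighborhoods of its intersections with $\Gamma_B$. Discard the resulting arcs that lie in some $A_{ib}$ with $b\in B$. By (3), they meet no other curve indexed by $J$. If we orient $\gamma_i$, each remaining arc starts next to an outer crossing with $\Gamma_B$ or next to the last point of some $A_{ib}$. So the total number of remaining arcs is at most
\[
\sum_{b\in B}\sum_{i\in J}(c_{ib}+1)\le(6g+1)(K+1)s.
\]
Make each arc simple by repeatedly choosing a self-crossing, reversing the loop based there, and rounding the two corners. This does not affect intersections between different arcs.

The arcs lie in the faces of $\Gamma_B$. These faces are open disks, so we may place them disjointly in the plane. By (1), the arcs have at most $2s^2$ intersection points. By (2), every even pair in $J$ with $c_{ij}=0$ gives a touching. For large $s$, Corollary \ref{few} therefore shows that there are fewer than $\eta s^2/3$ such pairs.

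Finally, we count the even pairs. There are no $2g+2$ indices that are pairwise odd. Indeed, the intersection matrix of the corresponding classes in $H_1(\Sigma_g)$ would have zeros on the diagonal and ones elsewhere. This matrix has even order, so its square over $\mathbb Z_2$ is the identity. Its rank would be $2g+2$, whereas $\dim H_1(\Sigma_g)=2g$. By Tur\'an's theorem, the number of even pairs in $J$ is at least
\[
\frac{|J|^2}{4g+2}-\frac{|J|}2\ge\Big(\frac1{4g+2}-\frac{2\eta}3\Big)s^2
\]
for large $s$, because $|J|\ge(1-\eta/3)s-6g-1$. All but at most $\eta s^2/3$ of these pairs have $c_{ij}\ge1$, and the proposition follows.
\end{proof}

\subsection{Sampling from a pseudoline arrangement}

We now extract a zoned system from an arbitrary drawing of a projective graph. Thicken the graph in $\RP$ by replacing its vertices with disks and its edges with bands. A closed curve \textit{follows} a cycle if it passes once through each disk and band of the cycle, in order, and meets no others. The next lemma is a standard uncrossing argument.

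\begin{lemma}\label{uncross}
Suppose that a projective graph has a list of $N$ essential cycles using each edge at most $m$ times. Then it has such a list $C_1,\dots,C_N$ together with a simple arrangement of pseudolines $L_1,\dots,L_N$, where $L_i$ follows $C_i$ and all crossings lie in vertex disks.
\end{lemma}

\begin{proof}
Consider generic systems of $N$ essential closed curves in the thickened graph that meet each band in at most $m$ disjoint lengthwise strands. Choose one with the fewest strands and, subject to this, the fewest crossings.

If a curve visits a vertex disk twice, split it there into two closed curves. One is essential, and keeping only that one reduces the number of strands. A self-crossing within a single visit can be removed by deleting the loop. Hence every curve is simple and follows a cycle.

Suppose that two curves cross at distinct points $x$ and $y$. These points divide them into arcs $\alpha,\alpha'$ and $\beta,\beta'$. The classes of $\alpha+\beta$ and $\alpha+\beta'$ differ, so we may assume that the first is zero. Exchange $\alpha$ and $\beta$, and round the corners at $x$ and $y$. Both curves remain essential, the strands are unchanged, and two crossings disappear. This contradiction shows that any two curves meet exactly once.
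\end{proof}

Let $G$ be a projective graph, and write $k=k(G)\geq 2$, $\Delta=\Delta(G)$ and $N=2k$. Doubling every edge gives a projective graph with even degrees and dual width $N$. By Theorem \ref{lins}, $G$ has a list of $N$ essential cycles using each edge at most twice. Fix $C_1,\dots,C_N$ and $L_1,\dots,L_N$ as in Lemma \ref{uncross}. Each vertex lies on at most $\Delta$ of these cycles.

Let $v_{ij}=v_{ji}$ be the vertex whose disk contains the crossing of $L_i$ and $L_j$. The \textit{weight} of a subgraph $P$ of $C_i$ is the number of indices $j\ne i$ with $v_{ij}\in V(P)$. Thus $C_i$ has weight $N-1$, and a single vertex has weight at most $\Delta$.

Fix $0<\varepsilon<1/8$ and suppose that $\Delta\le\varepsilon N/2$. For $u\in V(C_i)$, let $Z_i(u)$ be the union of all subpaths of $C_i$ that contain $u$ and have weight at most $\varepsilon N$. Its weight is at most $2\varepsilon N<N-1$, so it is a path containing $u$. Put $Z_{ij}=Z_i(v_{ij})$.

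\begin{observation}\label{count}
For a given vertex $u$ of $C_i$, at most $2\varepsilon N$ indices $j$ satisfy $u\in V(Z_{ij})$. For given $i\ne l$, at most $4\varepsilon N$ indices $j$ satisfy $Z_{ij}\cap Z_{il}\ne\emptyset$.
\end{observation}

\begin{proof}
In the first case $v_{ij}$ lies in $Z_i(u)$. In the second case $v_{ij}$ is reached from $v_{il}$, in one of the two directions along $C_i$, by a path of weight at most $2\varepsilon N$.
\end{proof}

Call a pair $\{i,j\}$ \textit{good} if every common vertex of $C_i$ and $C_j$ lies in both $Z_{ij}$ and $Z_{ji}$, and \textit{bad} otherwise.

\begin{proposition}\label{good}
For every $0<\varepsilon<1/8$ there is $0<\delta\le\varepsilon/2$ such that, if $\Delta\le\delta N$, then at most $\varepsilon\binom N2$ pairs are bad.
\end{proposition}

\begin{proof}
Choose $t\geq 2$ so large that Corollary \ref{few} holds with $K=4/\varepsilon$, $\theta=\varepsilon/8$ and $s=t$. Since $N\ge\Delta/\delta\ge1/\delta$, a sufficiently small $\delta$ ensures that $N>t$ and $t\Delta/(N-2)\le1/2$.

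Suppose that more than $\varepsilon\binom N2$ pairs are bad. For each bad pair fix a \textit{witness}, that is, a common vertex of $C_i$ and $C_j$ lying outside $Z_{ij}$ or outside $Z_{ji}$. Choose distinct indices $i_0,i_1,\dots,i_t$ uniformly at random. Call a pair among $i_1,\dots,i_t$ \textit{useful} if it is bad and its witness lies on none of the other $t-1$ chosen cycles. Each pair is useful with probability at least
\[
\varepsilon\Big(1-\frac{t\Delta}{N-2}\Big)\ge\frac\varepsilon2.
\]
Fix a choice with at least $\frac\varepsilon2\binom t2\ge\varepsilon t^2/8$ useful pairs.

For each $i\in\{i_1,\dots,i_t\}$, go around $C_i$ and greedily partition its vertices into paths of weight at most $\varepsilon N$. Every path except the last has weight greater than $\varepsilon N-\Delta\ge\varepsilon N/2$, so there are at most $3/\varepsilon$ paths. Cut $L_i$ in the bands between these paths, and also at its crossing with $L_{i_0}$, deleting a short piece at each cut. Altogether we obtain at most $4t/\varepsilon$ simple arcs in the open disk $\RP\setminus L_{i_0}$.

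Let $\{i,j\}$ be useful with witness $u$, say $u\notin V(Z_{ij})$. The arc of $L_i$ through the disk of $u$ does not visit the disk of $v_{ij}$, so it is disjoint from $L_j$. No third chosen pseudoline enters the disk of $u$. We can therefore deform this arc inside that disk until it touches $L_j$. Different useful pairs use different disks, so all these deformations can be made at once.

The resulting arcs are in general position, with at most $2\binom t2$ intersection points and at least $\varepsilon t^2/8$ touchings. This contradicts the choice of $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
The upper bound is Lemma \ref{upper}. For the lower bound, put $c=1/(4g+2)$ and $\xi=\eta/2$. We may assume that $\eta<c$. Choose $s\ge3$ for which Proposition \ref{curves} holds with error $\xi$, and put $\varepsilon=\xi/(7s^3)$. Take $\delta$ from Proposition \ref{good}, decreased if necessary so that $\delta\le1/s$.

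Let $\Delta\le\delta k$. We may assume that $k>0$, and then $k\ge s$. With the notation above, fix a drawing of $G$ in $\Sigma_g$ with $X=\crn_g(G)$ crossings. Lemma \ref{upper} gives $X\le N^2/8$.

Choose an $s$-element subset $S$ of $\{1,\dots,N\}$ uniformly at random. Call $S$ \textit{clean} if the following hold for all distinct $i,j,l\in S$:
\begin{enumerate}
\item[(i)] the pair $\{i,j\}$ is good;
\item[(ii)] the paths $Z_{ij}$ and $Z_{il}$ have no common vertex;
\item[(iii)] no edge of $Z_{ij}$ crosses an edge of $C_l$ in the drawing.
\end{enumerate}
Condition (i) fails with probability at most $\varepsilon\binom s2$. By Observation \ref{count}, at most $4\varepsilon N^3$ ordered triples violate (ii).

To count triples violating (iii), choose a crossing and an ordering $(e,f)$ of its two edges. There are at most two choices of $i$ with $e\in E(C_i)$, at most two choices of $l$ with $f\in E(C_l)$, and at most $2\varepsilon N$ choices of $j$ with $e\in E(Z_{ij})$. So there are at most $16\varepsilon NX\le2\varepsilon N^3$ such triples. A given triple lies in $S$ with probability at most $(s/N)^3$. Hence
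\begin{equation}\label{clean}
\Pr(S\text{ is clean})\ge1-7\varepsilon s^3=1-\xi.
\end{equation}

For $i\ne j$, let $x_{ij}$ count the triples $(p,e,f)$ in which $p$ is a crossing of edges $e\in E(C_i)$ and $f\in E(C_j)$. Every edge lies on at most two cycles, so $\sum_{i<j}x_{ij}\le4X$. If $x(S)$ is the sum of $x_{ij}$ over the unordered pairs in $S$, then
\begin{equation}\label{mean}
\mathbb E\,x(S)\le4X(s/N)^2=Xs^2/k^2.
\end{equation}

Suppose that $S$ is clean. For distinct $i,j,l\in S$, a common vertex of $Z_{ij}$ and $C_l$ would lie in $Z_{il}$ by (i), contrary to (ii). Together with (iii), this shows that the images of $Z_{ij}$ and $C_l$ in the drawing are disjoint.

Perturb the images of the cycles $C_i$, $i\in S$, into a generic system of closed curves $\gamma_i$, running in parallel along shared edges. Different curves then meet only near crossings of the drawing and in small disks around common vertices. By adding two crossings if necessary, make $\gamma_i$ and $\gamma_j$ meet in the disk around $v_{ij}$. Let $A_{ij}$ be the part of $\gamma_i$ running along $Z_{ij}$, including its passages through the disks at the ends of $Z_{ij}$.

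This system is zoned. By (i), all crossings between different curves in the vertex disks are inner, so there are at most $x(S)$ outer crossings. Proposition \ref{curves} gives $x(S)\ge(c-\xi)s^2$. Combining this with \eqref{clean} and \eqref{mean}, we obtain
\[
X\ge(1-\xi)(c-\xi)k^2\ge(c-\eta)k^2.\qedhere
\]
\end{proof}

\subsection{From dual width to face-width}

To remove the assumption on the degrees, we pass to a subgraph that retains almost all of the face-width. The first part of the proof recalls the known relation between minimal projective graphs and pseudoline arrangements. The second is a sampling argument in the style of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{degree}
Every projective graph $G$ of face-width $r\ge6$ has a subgraph $G'$ with
\[
\Delta(G')\le2r^{2/3}\qquad\text{and}\qquad\rho(G')\ge r-40r^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $H$ be a minor-minimal minor of $G$ of face-width $r$. It is connected, and its faces are open disks. Let $M$ be its medial graph. Thus $M$ is $4$-regular, has one vertex on each edge of $H$, and has one edge for each corner of $H$. Its faces correspond to the vertices and faces of $H$, with the two kinds alternating across every edge. A closed curve crossing edges of $M$ a total of $2a$ times can be deformed to meet $H$ in at most $a$ points. Hence $k(M)\ge2r$.

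Put $N=2r$. Theorem \ref{lins} and Lemma \ref{uncross} give a simple arrangement of $N$ pseudolines following edge-disjoint cycles of $M$. Its $\binom N2=2r^2-r$ crossings lie in distinct vertex disks. By Theorem \ref{randby}, these are all the vertex disks. So $M$ is itself a simple arrangement of $N$ pseudolines. A vertex of degree $d$ in $H$ lies in a face of $M$ with sides on $d$ distinct pseudolines.

Put $D=N^{2/3}$. Call a vertex of $H$ \textit{heavy} if its degree exceeds $D$, and let $h$ be the number of heavy vertices. Choose $t=\lceil4N/D\rceil$ pseudolines uniformly at random. Here $3\le t\le5N^{1/3}\le N$, and the chosen arrangement has $t(t-1)$ edges.

Form a bipartite graph whose vertex classes are the heavy vertices and these $t(t-1)$ edges. Join a heavy vertex $v$ to an edge if that edge contains a side of the face of $M$ around $v$. This graph is simple. It embeds in $\RP$: draw the connections inside the faces of $M$, and contract a middle portion of each edge of the chosen arrangement containing all its attachment points. By Euler's formula, it has at most $2(h+t^2)$ edges. Its expected number of edges is at least $hDt/N\ge4h$. Therefore
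\[
h\le t^2\le25N^{2/3}\le40r^{2/3}.
\]

Realize $H$ in $G$ by disjoint trees $T_v$, $v\in V(H)$, together with the edges corresponding to $E(H)$. Choose the trees minimal, so that each leaf is an end of one of those edges. In the resulting subgraph, every vertex of $T_v$ has degree at most $\deg_H(v)$. Delete the trees of all heavy vertices, and call the remainder $G'$. Then $\Delta(G')\le D\le2r^{2/3}$. Moreover, $G'$ has a minor obtained from $H$ by deleting $h$ vertices, so $\rho(G')\ge r-h$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Let $G$ have face-width $r$, and take $G'$ from Lemma \ref{degree}. Then $k(G')\ge\rho(G')\ge(1-o(1))r$ and $\Delta(G')=o(r)$, uniformly in $G$. Theorem \ref{main1} gives
\[
\crn_g(G)\ge\crn_g(G')\ge\Big(\frac1{4g+2}-o(1)\Big)r^2.
\]

For sharpness, take the square grid on $\{1,\dots,r\}^2$ and, for each $i$, join $(i,r)$ to $(r+1-i,1)$ through a crosscap. The $r$ added edges meet all essential cycles, so the dual width is at most $r$. Any set of fewer than $r$ vertices misses a column. It also misses one of the $r$ internally disjoint paths that leave this column along a row and return to it through the crosscap. Hence it misses an essential cycle, and the face-width is at least $r$. Both widths thus equal $r$, and Lemma \ref{upper} gives a drawing with at most $r^2/(4g+2)$ crossings.
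\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{ptas}}]
At most one component of $G$ is nonplanar, so we may assume that $G$ is connected and nonplanar. Let $n=|V(G)|$. Choose $\eta>0$ with $(1+\varepsilon)\big(\frac1{4g+2}-\eta\big)\ge\frac1{4g+2}$, and take $\delta$ from Theorem \ref{main1}.

For any fixed surface, Mohar's algorithm \cite{Moh} decides embeddability in linear time and finds an embedding if one exists. Use it to embed $G$ in $\RP$. A shortest essential cycle of the dual graph has length $k=k(G)$. It can be found in time $O(n^2)$ by breadth-first searches in the double cover.

If $\Delta\le\delta k$, output the drawing from Lemma \ref{upper}. By Theorem \ref{main1}, it has at most $(1+\varepsilon)\crn_g(G)$ crossings.

Otherwise Lemma \ref{upper} bounds $\crn_g(G)$ by the constant $Q=\lceil\Delta^2/(2\delta^2)\rceil$. Enumerate the $n^{O(Q)}$ ways to prescribe at most $Q$ crossings and their orders along the edges. For each, replace the crossings by new vertices and test embeddability in $\Sigma_g$. A successful choice with the fewest new vertices gives an optimal drawing.

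For $g=0$, replace this enumeration by Grohe's algorithm \cite{Gro}. For each fixed $q\le Q$, it finds in quadratic time a plane drawing with at most $q$ crossings, if one exists.
\end{proof}

\end{document}
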